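\documentclass[11pt,a4paper,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\pa}{\partial}
\newcommand{\Jx}{\langle x\rangle}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Blow-up for the generalized KdV type equation]
{Finite time blow-up for the generalized KdV type equation with a low power}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that regular solutions of the $L^2$-subcritical equation
\[
\pa_tu+\pa_x^3u\pm|u|^{\alpha}\pa_xu=0,\qquad x,t\in\R,\quad \alpha\in(0,1/2),
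\]
can blow up in finite time, for both signs. Given any $\sigma$, we construct a positive solution whose datum is arbitrarily small in $H^\sigma(\R)$, which stays bounded in $H^1(\R)$, and whose $H^{1/\alpha-1}$ norm tends to infinity in finite time. For $1/3\le\alpha<1/2$ this is blow-up in $H^2(\R)$. The mechanism is an infinite sequence of resonant transfers of energy to higher frequencies.
\end{abstract}

\section{Introduction}

This paper concerns real-valued solutions of the initial value problem (IVP)
\begin{equation}\label{gk}\tag{GK}
\begin{cases}
\pa_tu+\pa_x^3u\pm|u|^{\alpha}\pa_xu=0,\quad x,t\in\R,\ \alpha\in(0,1),\\
u(x,0)=u_0(x).
\end{cases}
\end{equation}
The case $\alpha=1/2$ is Schamel's model for ion-acoustic waves \cite{Sc}. The mass and the energy
\begin{equation}\label{cons}
\int u^2\,dx,\qquad \int\Big((\pa_xu)^2\mp\frac{2|u|^{\alpha+2}}{(\alpha+1)(\alpha+2)}\Big)dx
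\end{equation}
are conserved. Since $\alpha<4$, they control the $H^1$ norm for either sign.

For the $k$-generalized Korteweg--de Vries (KdV) equation, with non-linearity $u^k\pa_xu$ and $k\in\Z^+$, a bound in $H^1$ prevents the blow-up of every higher Sobolev norm \cite{Ka,KPV}. Singularities can then form only for focusing equations with $k\ge4$; see \cite{MM} for $k=4$.

Much less is known for \eqref{gk}. Ginibre and Tsutsumi \cite{GT} proved uniqueness of rough solutions that decay on the right. Regular solutions were constructed by Linares, Miyazaki and Ponce \cite{LMP}, following an idea of Cazenave and Naumkin \cite{CN}. They established local well-posedness for smooth data that satisfy, among other conditions,
\[
\inf_{x\in\R}\Jx^m|u_0(x)|>0,\qquad m=[1/\alpha]+1.
\]
Friedman, Ria\~no, Roudenko, Son and Yang \cite{FRRSY} extended this to all $m>1/(2\alpha)$. The lower bound keeps the solution away from zero, where the non-linearity is not smooth. For Schr\"odinger and heat equations, zeros of the solution are known to limit its regularity \cite{CDW,PT}.

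These results are local in time. They leave open whether a regular solution can lose its regularity without vanishing. We show that it can. Put
\[
s_\alpha=\frac1\alpha-1,
\]
so that $s_\alpha>1$ exactly when $\alpha<1/2$.

\begin{theorem}\label{thm:1}
Let $0<\alpha<1/2$ and fix either sign in \eqref{gk}. Let $\sigma\ge s_\alpha$ and $\varepsilon>0$. There exist $T^*\in(0,\infty)$ and a classical solution $u\in C([0,T^*);H^\sigma(\R))$ of \eqref{gk} such that
\[
u>0\ \text{ on }\R\times[0,T^*),\qquad \|u_0\|_{H^\sigma}<\varepsilon,\qquad \sup_{0\le t<T^*}\|u(t)\|_{H^1}<\infty,
\]
and, for some $c>0$ and all $t\in[0,T^*)$,
\begin{equation}\label{blow}
\|u(t)\|_{H^{s_\alpha}}\ge\frac{c}{(T^*-t)^{1/\alpha-1/2}}.
\end{equation}
Moreover,
\begin{equation}\label{rate}
\frac{c}{T^*-t}\le\|\pa_x(u^\alpha)(t)\|_{L^\infty}\le\frac{c^{-1}}{T^*-t},
\end{equation}
and $u(t)$ stays bounded in $H^\sigma((x_0,\infty))$ for every $x_0\in\R$.
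\end{theorem}

Our second result says that no other finite energy solution with the same datum avoids the blow-up.

\begin{theorem}\label{thm:2}
Let $u$ be as in Theorem \ref{thm:1}. If $v\in L^\infty((0,T^*);H^1(\R))$ is a real distributional solution of \eqref{gk} with $v(0)=u_0$, then $v=u$. In particular, \eqref{gk} has no real solution in $L^\infty((0,T^*);H^{s_\alpha}(\R))$ with this datum.
\end{theorem}

\begin{remark}
For $0<\alpha<1/2$, the IVP \eqref{gk} is therefore not globally well-posed in $H^s(\R)$ for any $s\ge s_\alpha$, even for small data and the defocusing sign. This includes $H^2$ when $1/3\le\alpha<1/2$ and $H^3$ when $1/4\le\alpha<1/2$. Every $s>1$ is reached by taking $\alpha$ close to $1/2$. We know of no earlier example of finite time blow-up for real solutions of a subcritical, or of a defocusing, generalized KdV equation on the line.
\end{remark}

\begin{remark}
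The singularity forms at $x=-\infty$. This agrees with the propagation of regularity from the right proved in \cite{LMP}. As $x\to-\infty$ our datum is comparable to $|x|^{-m_0}$, with $m_0$ slightly below $1/(2\alpha)$. It thus decays more slowly than \cite{LMP,FRRSY} require.
\end{remark}

\begin{remark}
The exponent $1/2$ has a heuristic explanation. A wave of frequency $N$ and amplitude $\epsilon$ carries an energy flux $N^4\epsilon^2$, and the non-linearity acts on it in a time $(N\epsilon^\alpha)^{-1}$. If the flux stays bounded as $N\to\infty$, these times can tend to zero only for $\alpha<1/2$. We prove nothing about $\alpha\ge1/2$, nor about the stability of the blow-up. The datum depends on $\sigma$, and we do not claim that it lies in $H^\infty$.
\end{remark}

The solution is built in stages. At stage $n$, two wave trains with frequencies close to $\Lambda^n$ and $2\Lambda^n$ travel on a positive background. They meet waves of much lower frequency that were placed in the datum. For a short time these waves switch on a resonance, which creates two trains with frequencies close to $\Lambda^{n+1}$ and $2\Lambda^{n+1}$. The new trains outrun the old ones and start the next stage, which is ten times shorter. The high frequencies are absent from the datum, and this is why it is regular.

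Several ingredients have precedents. A resonant transfer of energy to high frequencies was constructed for the cubic Schr\"odinger equation on the torus in \cite{CKSTT}. Cascades taking infinite time were recently obtained in \cite{Ch1,Ch2}. The idea of blow-up through a configuration that reproduces itself at a smaller scale is central in Tao's work \cite{Ta}. Switching on a resonance with a grating is the quasi-phase matching of non-linear optics \cite{ABDP}. We use multiphase geometric optics in the spirit of \cite{JMR}, and we pass to an exact solution by solving backward from the blow-up time, as in \cite{Me}. Theorem \ref{thm:2} is a relative entropy argument \cite{Da}.

We write $\Jx=(1+x^2)^{1/2}$ and $a_+=\max(a,0)$. The imaginary unit is $\ii$, and
\[
f(u)=\pm\frac{|u|^\alpha u}{\alpha+1}.
\]
Section 2 shows how a sufficiently accurate approximate solution yields an exact one. Section 3 constructs the approximate solution and proves both theorems.

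\section{Preliminaries}

We replace $u(x,t)$ by $u(-x,t/3)$ and place the blow-up time at $t=0$. The equation becomes
\[
\Res(u):=3\pa_tu-\pa_x^3u-\pa_xf(u)=0,\qquad t<0,
\]
and a linear wave of frequency $k$ now moves to the right with speed $k^2$. It suffices to treat large $\sigma$. We fix an integer $\sigma\ge3+2/\alpha$ and set
\[
\|w\|_Y=\|w\|_{H^\sigma}+\|\Jx^{\sigma/2}w\|_{L^2}.
\]
The numbers $n_j=\|\Jx^{(\sigma-j)/2}\pa_x^jw\|_{L^2}$ satisfy $n_j^2\le n_{j-1}(n_{j+1}+Cn_j)$, by integration by parts. This gives the standard inequality (cf.\ \cite[Lemma 4]{NP})
\begin{equation}\label{interp}
\|\Jx^{(\sigma-j)/2}\pa_x^jw\|_{L^2}\le C\|w\|_Y,\qquad 0\le j\le\sigma.
\end{equation}

\begin{lemma}\label{lem:exact}
Given $B,C_*\ge1$, there is an integer $K=K(\alpha,\sigma,B,C_*)\ge\sigma$ with the following property. Let $U$ be smooth on $\R\times[-t_0,0)$. Suppose that, for some function $\mathcal N(x,t)\ge1$ and some constant $C$,
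\begin{gather}
C^{-1}\Jx^{-1/(2\alpha)}\le U\le C,\qquad U^{\alpha-1}|\pa_xU|\le\frac{C_*}{|t|}+C,\label{U1}\\
|\pa_x^jU|\le CU\mathcal N^j\quad(j\le\sigma+1),\qquad U^\alpha\mathcal N^{\sigma+1}\le C|t|^{-B},\label{U2}\\
\|\Res(U)(t)\|_Y\le C|t|^K.\label{U3}
\end{gather}
Then on some interval $[-t_1,0)$ there is a solution $u=U+w$ of $\Res(u)=0$ with
\[
\|w(t)\|_Y\le C'|t|,\qquad |w|+|\pa_xw|\le C'|t|\,U.
\]
\end{lemma}

\begin{proof}
By \eqref{interp}, Sobolev embedding and \eqref{U1},
\begin{equation}\label{wU}
|\pa_x^jw|\le C\Jx^{-(\sigma-j-1)/2}\|w\|_Y\le CU\|w\|_Y,\qquad j\le(\sigma+1)/2.
\end{equation}
We work in a ball of $Y$ so small that these derivatives are at most $U/2$. Fix $t_2<0$ and $\mu\in(0,1)$, and solve
\[
3\pa_tw=\pa_x^3w+\mu\pa_x^4w+\pa_x\big(f(U+w)-f(U)\big)-\Res(U),\qquad w(t_2)=0,
\]
backward in time. By \eqref{U2} and \eqref{wU}, the map $w\mapsto f(U+w)-f(U)$ is Lipschitz from the ball to $Y$, locally uniformly in $t<0$. The linear semigroup gains one derivative in $Y$, with an integrable singularity in time. So the solution exists as long as it stays inside the ball.

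Let $u=U+w$ and $j\le\sigma$. Expand $\pa_x^{j+1}(f(u)-f(U))$ by the chain rule. In each term keep the factor containing the highest derivative of $w$, and bound the other factors by \eqref{U2} and \eqref{wU}. This gives
\begin{multline*}
\big|\pa_x^{j+1}(f(u)-f(U))-f'(u)\pa_x^{j+1}w\big|\\
\le C(\alpha,\sigma)\,U^{\alpha-1}(|\pa_xU|+|\pa_xw|)\,|\pa_x^jw|+C|t|^{-B}\sum_{i<j}|\pa_x^iw|.
\end{multline*}
Integrating by parts in the term with $f'(u)$, we obtain
\[
-\frac{d}{dt}\|\pa_x^jw\|_2^2\le\Big(\frac{C_1}{|t|}+C\Big)\|\pa_x^jw\|_2^2
+C\Big(|t|^{-B}\sum_{i<j}\|\pa_x^iw\|_2+|t|^K\Big)\|\pa_x^jw\|_2,
\]
where $C_1$ depends only on $\alpha,\sigma,C_*$. The same computation with $j=0$ and a weight, together with \eqref{interp} for the linear terms, gives
\[
-\frac{d}{dt}\|\Jx^{\sigma/2}w\|_2^2\le\frac{C_1}{|t|}\|\Jx^{\sigma/2}w\|_2^2+C\|w\|_Y^2+C|t|^K\|w\|_Y.
\]
Define $\mathcal E\ge0$ by
\[
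\mathcal E^2=\sum_{j\le\sigma}|t|^{2Bj}\|\pa_x^jw\|_2^2+|t|^{2B\sigma}\|\Jx^{\sigma/2}w\|_2^2.
\]
Then $-\mathcal E'\le(C_2|t|^{-1}+C)\mathcal E+C|t|^K$, with $C_2=C_2(\alpha,\sigma,B,C_*)$. If $K\ge\max(C_2,B\sigma)$, Gronwall's inequality gives $\mathcal E(t)\le C|t|^{K+1}$. Hence $\|w(t)\|_Y\le C|t|$, uniformly in $\mu$ and $t_2$. The solution therefore stays inside the ball on $[-t_1,t_2]$, with $t_1$ independent of $\mu$ and $t_2$. We let $\mu\to0$ and $t_2\to0$ along a subsequence, using local compactness.
\end{proof}

The next lemma turns decay of the error as $x\to+\infty$ into vanishing of the error at $t=0$.

\begin{lemma}\label{lem:flat}
Let $K\ge\sigma$, $M\ge3K+2\sigma+2$ and $m_0>0$. Put $\varpi(x)=\Jx^{-m_0}$ for $x\ge0$ and $\varpi(x)=\Jx^{-1}$ for $x\le0$. Let $U$ be smooth on $\R\times[-1,0]$, with $U\simeq\varpi$, and $U=\Jx^{-1}$ for $x\le0$. Assume that, for all $j$ and $x\ge0$,
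\[
|\pa_x^jU|\le C_j\varpi\Jx^j,\qquad |\pa_x^j\Res(U)|\le C_j\varpi\Jx^{j-M}.
\]
Then on some $\R\times[-t_0,0]$ there is a smooth $\widetilde U$ that satisfies \eqref{U3} and
\[
|\pa_x^j(\widetilde U-U)|\le C|t|\,\Jx^{-1}U,\qquad j\le\sigma+1.
\]
\end{lemma}

\begin{proof}
Set $U_0=U$, $\Delta_i=-\frac13\int_0^t\Res(U_i)\,dt'$ and $U_{i+1}=U_i+\Delta_i$. Then
\[
\Res(U_{i+1})=-\pa_x^3\Delta_i-\pa_x\big(f(U_i+\Delta_i)-f(U_i)\big).
\]
By induction on $i\le K$, for small $|t|$ we have $U_i\simeq\varpi$ and
\[
|\pa_x^j\Res(U_i)|\le C_{ij}|t|^i\,\varpi\times
\begin{cases}\Jx^{j+3i-M},&x\ge0,\\ \Jx^{-j-i-1},&x\le0.\end{cases}
\]
Take $\widetilde U=U_K$.
\end{proof}

We shall use two more classical facts. The first is Liouville's inequality. If $\Pi$ is a polynomial with algebraic coefficients, then $|\Pi(m)|\ge c(1+|m|)^{-C}$ at all integer points $m$ where $\Pi(m)\ne0$.

The second is the existence of $\psi\in\mathcal S(\R)$, supported in $[0,\infty)$, with $\int\psi=1$ and $\int s^\ell\psi(s)\,ds=0$ for all $\ell\ge1$. It is obtained from the function in \cite[Ch.~VI, \S3.2]{St} by multiplicative convolution with a bump function. For $p$ defined on $(-\infty,0]$ let
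\[
p_\delta(T)=\int p(T-\delta s)\psi(s)\,ds,\qquad \varsigma=\|\psi\|_{L^1}.
\]
If $p$ vanishes for $T\le-10$, so does $p_\delta$. We also have $\|p_\delta^{(\ell)}\|_\infty\le\varsigma\|p^{(\ell)}\|_\infty$ and
\begin{equation}\label{moll}
\begin{aligned}
\|(p_\delta-p)^{(\ell)}\|_\infty&\le C\delta^{J-\ell}\|p^{(J)}\|_\infty&&(\ell\le J),\\
\|p_\delta^{(\ell)}\|_\infty&\le C\delta^{J-\ell}\|p^{(J)}\|_\infty&&(\ell\ge J).
\end{aligned}
\end{equation}

\section{Proof of the main results}

Throughout, $j\in\{1,2,3,4\}$ labels a wave and $i\in\{3,4\}$ labels a newly created wave. The constants are chosen in the order
\[
\Lambda,\qquad \Gamma_0,\qquad (\lambda,H,\Gamma),\qquad J,\qquad n_0.
\]
The stage number $n\ge n_0$ tends to infinity. No implicit constant depends on $n$.

\subsection{Scales and profiles}\label{sec:scales}

Let $Q=(10^7\sqrt3)^{1/3}$. For an integer $\Lambda\ge10\,Q^{\sigma+1}$ put
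\[
R=\Lambda^2/10,\qquad q=(10/\Lambda)^{1/\alpha},\qquad \rho=Q^3/\Lambda^2.
\]
Since $\alpha<1/2$, we can and do choose $\Lambda$ so large that
\begin{equation}\label{small}
\Lambda^4q^2\ \text{ is smaller than a suitable absolute constant.}
\end{equation}
The constant $\Gamma>0$ will be fixed in Lemma \ref{lem:lead}. The parameters of stage $n$ are
\begin{gather*}
N=\Lambda^n,\qquad \delta=10^{-n},\qquad \epsilon=(3\Gamma)^{1/\alpha}q^n,\\
\kappa=(Q/\Lambda)^n,\qquad h=(10/Q^3)^n,\qquad \nu=\kappa^3h=\delta^{-1}N^{-3}.
\end{gather*}
They satisfy
\begin{equation}\label{order}
\kappa\le h\le\delta^6,\qquad \epsilon^\alpha N=3\Gamma/\delta.
\end{equation}

Let $k=(1,2,\Lambda,2\Lambda)$ and $d=(1,\sqrt2,\rho,\sqrt2\rho)$. The numbers $d_j$ are algebraic and linearly independent over $\mathbb Q$. For $m\in\Z^4$ write
\[
\xi_m=m\cdot k,\qquad \omega_m=\sum_jm_jk_j^3,\qquad \Omega_m=\sum_jm_jk_j^2d_j.
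\]
The integer vectors
\[
c_i=\ee_i+\frac{k_i^3-4k_i}{3}\,\ee_1-\frac{k_i^3-k_i}{6}\,\ee_2
\]
satisfy $\xi_{c_i}=\omega_{c_i}=0$. These are the resonances that we shall use. Let $a_i$ be the real cube root of $\Omega_{c_i}/2$. By the independence of the $d_j$, the numbers $a_3,a_4$ are non-zero and their ratio is irrational. For $\mu=(\mu_3,\mu_4)\in\Z^2$ write $A_\mu=\sum\mu_ia_i$ and $B_\mu=\sum\mu_ia_i^3$.

Stage $n$ is described in the variables
\begin{equation}\label{var}
\begin{gathered}
T=t/\delta,\qquad X=x/R^n,\qquad y=N\kappa h\,x,\\
\theta_j=(Nk_j+\rho^nd_j)x-\big(\tfrac13N^3k_j^3+N^2\rho^nk_j^2d_j\big)t,\\
\vartheta_i=Q^na_ix-\tfrac13Q^{3n}a_i^3t.
\end{gathered}
\end{equation}
Note that $\rho^n=N\kappa^3$. The phases $\theta_3,\theta_4$ of stage $n$ are exactly the phases $\theta_1,\theta_2$ of stage $n+1$.

Fix $y_3,y_4$ and a period $P$ such that the two intervals $|y-y_i|\le50a_i^2$ embed disjointly in $\R/P\Z$. Call a Fourier mode $e^{\ii(m\cdot\theta+\mu\cdot\vartheta)}$ \emph{slow} if $\xi_m=\omega_m=0$. A \emph{profile} is a smooth real function $V(T,X,y,\theta,\vartheta)$ on
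\[
[-10^n,0]\times[1,\tfrac32R]\times\R/P\Z\times\mathbb T^4\times\mathbb T^2
\]
that contains only slow modes when $T\le-10$. We write $\E$ for the average over $(y,\theta,\vartheta)$.

For an integer $J\ge0$, the notation $V=O_J(\delta^a)$ means that, for all multi-indices $\beta,\beta'$,
\[
\big|\pa_{\theta,\vartheta}^{\beta'}\pa_{T,X,y}^{\beta}V\big|\le C_{\beta\beta'}\,\delta^{a-(|\beta|-J)_+}.
\]
Since $(r-J)_++(s-J)_+\le(r+s-J)_+$, these classes behave as expected under products and under composition with smooth functions. A derivative in $(T,X,y)$ costs a factor $\delta^{-1}$. A Fourier multiplier in $(m,\mu)$ of polynomial growth costs nothing.

Substituting \eqref{var} in a positive profile and using \eqref{order}, we get $\Res(\epsilon V)=\epsilon N^3\mathcal P(V)$, where
\[
\mathcal P(V)=3D_tV-D_x^3V-3\Gamma\nu D_xf(V).
\]
On the coefficient of the mode $(m,\mu)$ the operators are
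\begin{gather*}
3D_t=-\ii\omega_m-\ii\kappa^3(3\Omega_m+B_\mu)+3\nu\pa_T,\\
D_x=\ii\xi_m+E,\qquad E=\ii\kappa A_\mu+\kappa h\,\pa_y+\ii\kappa^3\,m\cdot d+\nu\pa_X.
\end{gather*}
Hence
\begin{equation}\label{symbol}
3D_t-D_x^3=\ii(\xi_m^3-\omega_m)+3\xi_m^2E-\ii\kappa^3(3\Omega_m+B_\mu)+3\nu\pa_T-3\ii\xi_mE^2-E^3.
\end{equation}

We sort the Fourier modes in $(y,\theta,\vartheta)$ into seven types. Each type has a size and a principal operator $\mathcal L_0$. Here $L_j=\pa_T+k_j^2\pa_X$, and in types 2--5 it is understood that $\omega_m=\xi_m^3\ne0$.
\[
\begin{array}{c|l|c|l}
\text{type}&\text{condition}&\text{size}&\mathcal L_0\\ \hline
1&\omega_m\ne\xi_m^3&1&\ii(\xi_m^3-\omega_m)\\
2&\mu\ne0&\kappa&3\ii\xi_m^2A_\mu\\
3&\mu=0,\text{ mean zero in }y&\kappa h&3\xi_m^2\pa_y\\
4&\mu=0,\text{ constant in }y,\ m\ne\pm\ee_j&\kappa^3&3\ii(\xi_m^2\,m\cdot d-\Omega_m)\\
5&\mu=0,\text{ constant in }y,\ m=\pm\ee_j&\nu&3L_j\\
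6&\text{slow},\ A_\mu^3\ne3\Omega_m+B_\mu&\kappa^3&\ii(A_\mu^3-3\Omega_m-B_\mu)\\
7&\text{slow},\ A_\mu^3=3\Omega_m+B_\mu&\nu&3(\pa_T+A_\mu^2\pa_y)
\end{array}
\]
In types 1, 2, 4 and 6, $\mathcal L_0$ is a non-zero number. Only type 4 needs a comment. If $\sum_jm_jd_j(\xi_m^2-k_j^2)=0$, then $m_j(\xi_m^2-k_j^2)=0$ for every $j$. As the $k_j^2$ are distinct and $m\neq0$, this forces $m=\pm\ee_j$. By Liouville's inequality, the inverses of all these numbers grow at most polynomially in $(m,\mu)$.

Let $\mathcal M(V)$ be obtained from $\mathcal P(V)$ by dividing each mode by its size. From \eqref{symbol} and $\kappa\le h$ we find, type by type,
\begin{equation}\label{M}
\mathcal M(V)=\mathcal L_0V-3\Gamma\mathcal Kf(V)+h\mathcal R_1V+h\mathcal R_2f(V).
\end{equation}
Here $\mathcal K$ multiplies the modes of type 5 by $\ii\xi_m$ and annihilates all other modes. On each type, $\mathcal R_1$ and $\mathcal R_2$ are differential operators in $(T,X,y)$ of order at most three. Their coefficients are polynomials in $(m,\mu)$, bounded uniformly in $n$. In particular,
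\begin{equation}\label{gain}
h\mathcal R_1\text{ and }h\mathcal R_2\text{ map }O_J(\delta^a)\text{ to }O_J(\delta^{a+3}).
\end{equation}

\begin{lemma}\label{lem:lin}
Let $J\ge0$, and let $G=O_J(1)$ and $S=O_J(\delta^a)$ be profiles. The equation
\[
\mathcal L_0\Delta-3\Gamma\mathcal K(G\Delta)=S
\]
has exactly one profile solution whose modes of type 7 vanish at $T=-10$ and whose modes of type 5 take prescribed values at $X=1$. These values are assumed to vanish for $T\le-10$. If they are $O_J(\delta^{a-1})$, then $\Delta=O_J(\delta^{a-1})$. The same holds with $X$ restricted to $[1,3/2]$.
\end{lemma}

\begin{proof}
The modes of types 1, 2, 4, 6 are found by division, and those of type 3 by integration in $y$. Those of type 7 are found by integration along $y-A_\mu^2T=\text{const}$. This costs the length $\delta^{-1}$ of the time interval. Their $T$-derivatives are estimated from the equation.

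What remains is a linear transport system for the four coefficients of type 5. Its coefficients are $O_J(1)$, and its source is $O_J(\delta^{a-1})$ and vanishes for $T\le-10$. All speeds $k_j^2$ are positive, so it is an evolution problem in $X$ on a fixed interval. Leibniz's rule and Gronwall's inequality bound the $T$-derivatives, and the equation then bounds the $X$-derivatives.
\end{proof}

\subsection{A model for one stage}

Fix smooth functions $\zeta,\eta,\beta$ with values in $[0,1]$ such that
\begin{itemize}
\item $\zeta=1$ on $[-3,0]$, and $\zeta$ is supported in $[-4,1]$;
\item $\eta=1$ on $[-3/5,1/4]$, and $\eta$ is supported in $[-1,1/2]$;
\item $\beta=0$ near $(-\infty,2]$, and $\beta=1$ near $[3,\infty)$.
\end{itemize}
Put $\tilde f(b,v)=f(b+v)-f(b)-f'(b)v$. For $b\ge40$, $|v|\le32$ and all $\ell\ge0$,
\begin{equation}\label{ftilde}
|\pa_v^\ell\tilde f(b,v)|\le C_\ell\,b^{\alpha-1}.
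\end{equation}

An \emph{input} is a pair $p=(p_1,p_2)$ of smooth complex functions on $(-\infty,0]$ such that
\[
p=0\text{ for }T\le-10,\qquad |p_1|,|p_2|\le2,\qquad |p_1|,|p_2|\ge\tfrac12\text{ on }[-3,0].
\]
Given complex \emph{controls} $g_3(T,X),g_4(T,X)$, the model system for $z=(z_1,\dots,z_4)$ is
\begin{equation}\label{model}
L_jz_j=\ii\Gamma_0k_j\mathbf 1_{[2,3]}(X)\sum_{i}\E\big[\tilde f(40,v_i)e^{-\ii\theta_j}\big],\qquad z|_{X=1}=(p_1,p_2,0,0),
\end{equation}
where
\[
v_i=2\re\Big(\sum_jz_je^{\ii\theta_j}+\eta(T)e^{\ii\vartheta_i}+g_ie^{\ii(2\vartheta_i+c_i\cdot\theta)}\Big).
\]

\begin{lemma}\label{lem:model}
There is $\Gamma_0>0$ with the following property. For every input there are smooth controls with $|g_i|\le1$, supported in $[-\frac12,\frac1{10}]\times[2,3]$, for which \eqref{model} has a solution $z^*$ on $T\le0$, $X\ge1$ with
\[
|z_j^*|\le\tfrac52,\qquad z_3^*(T,R)=z_4^*(T,R)=q\,\zeta(10T).
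\]
For $\ell\ge1$,
\begin{equation}\label{gtop}
\|\pa_T^\ell g\|_\infty\le A\|p^{(\ell)}\|_\infty+C_\ell.
\end{equation}
Here $A$ is independent of $\ell$ and $p$, and $C_\ell$ depends only on $\ell$ and a bound for $\|p\|_{C^{\ell-1}}$. If $p=O_J(1)$, then $g=O_J(1)$.
\end{lemma}

\begin{proof}
\emph{Step 1: polar form.} We look for $z_j=r_je^{\ii\Phi_j}$ and $g_i=\ii\gamma_ie^{\ii c_i\cdot\Phi}$ with $\gamma_i$ real. After translating $\theta$ by $\Phi$,
\[
v_i=2\sum_jr_j\cos\theta_j+2\eta\cos\vartheta_i-2\gamma_i\sin(2\vartheta_i+c_i\cdot\theta).
\]
Put $S_{ij}=\E[\tilde f(40,v_i)\sin\theta_j]$ and $C_{ij}=\E[\tilde f(40,v_i)\cos\theta_j]$. For $2\le X\le3$ the system reads
\begin{equation}\label{polar}
L_jr_j=\Gamma_0k_j\sum_iS_{ij},\qquad L_j\Phi_j=\Xi_j:=\Gamma_0k_j\sum_iC_{ij}/r_j.
\end{equation}
We set $\Xi_j=0$ for other values of $X$.

Reversing all angles shows that $C_{ij}$ is even and $S_{ij}$ is odd in $\gamma_i$. A shift $\theta_j\mapsto\theta_j+\pi$ changes the sign of $r_j$ and at most the sign of $\gamma_i$. So $C_{ij}$ is odd in $r_j$ and even in the other $r$'s. Expanding $\tilde f$ in its Taylor series, we see that $\Xi_j$ is a smooth function of $(r_1^2,\dots,r_4^2,\gamma_3,\gamma_4,\eta)$. Also $S_{34}=S_{43}=0$, by evenness in $\theta_4$ and $\theta_3$ respectively. Finally, the identities $\E[\tilde f(40,v_i)\pa_{\theta_j}v_i]=0$ give
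\begin{equation}\label{MR}
r_jS_{ij}=c_{ij}\,r_iS_{ii},
\end{equation}
where $c_{ij}$ is the $j$-th entry of $c_i$.

\emph{Step 2: the coupling does not vanish.} Let $\eta=1$, $r_1,r_2\in[1/4,3]$ and $r_3,r_4\in[0,1]$. At $\gamma_i=0$ the function $v_i$ is even in each angle separately. Therefore
\[
\pa_{\gamma_i}S_{ii}\big|_{\gamma_i=0}=-2\,\E\big[f'(b'+v')\sin^2\theta_i\,\cos(2\vartheta_i+c_{i1}\theta_1+c_{i2}\theta_2)\big],
\]
where
\[
b'=40+2r_3\cos\theta_3+2r_4\cos\theta_4,\qquad v'=2r_1\cos\theta_1+2r_2\cos\theta_2+2\cos\vartheta_i.
\]
Expand in powers of $v'$. The average of $(v')^\ell\cos(2\vartheta_i+c_{i1}\theta_1+c_{i2}\theta_2)$ is positive when $\ell-2-|c_{i1}|-|c_{i2}|$ is a non-negative even integer, and it is zero otherwise. Since $0<\alpha<1$, the derivatives $f^{(\ell+1)}(b')$ with $\ell\ge1$ of a given parity are non-zero and have a common sign. Hence $\pa_{\gamma_i}S_{ii}\ne0$ at $\gamma_i=0$.

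By compactness there is $s_0>0$ such that, for $|s|\le s_0$, the equation $S_{ii}=s$ has a solution $\gamma_i=\gamma_i(r,s)\in[-1,1]$. It is smooth in $(r,s)$ and vanishes when $s=0$.

\emph{Step 3: the moduli.} We work in the region $T\le(X-1)/4$, where the values of $p_1,p_2$ transported from $X=1$ are defined. For $X\ge2$ this region contains all $T\le1/4$. Prescribe
\[
r_i=q\,\beta(X)\,\zeta\big(10T+10(R-X)/k_i^2\big).
\]
For $2\le X\le3$ we have $0\le10(R-X)/k_i^2\le1$. So $L_ir_i=k_i^2q\beta'\zeta$ is supported in $\Sigma=[-\frac12,\frac1{10}]\times[2,3]$. In accordance with \eqref{polar} and \eqref{MR} we put, for $j=1,2$,
\[
r_j^2=\big|p_j\big(T-(X-1)/k_j^2\big)\big|^2+D_j,\qquad
L_jD_j=k_j\sum_i\frac{c_{ij}}{k_i}L_i(r_i^2),\qquad D_j|_{X=1}=0.
\]
The functions $D_j$ do not depend on $p$. Since $|c_{ij}|\le C\Lambda^3$, we have $|D_j|\le C\Lambda^4q^2\le1/8$ by \eqref{small}. They vanish except on the characteristics that meet $\Sigma$. These characteristics start at $X=1$ at times in $[-\frac52,-\frac3{20}]$, where $|p_j|\ge1/2$. Thus the conditions of Step 2 hold near $\Sigma$.

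Choose $\Gamma_0$ so large that $|L_ir_i|\le s_0\Gamma_0k_i$. Define $\gamma_i=\gamma_i\big(r,L_ir_i/(\Gamma_0k_i)\big)$ near $\Sigma$, and $\gamma_i=0$ elsewhere. The first equations in \eqref{polar} now hold.

\emph{Step 4: the phases.} The functions $\Xi_j$ are now known. Solve $L_j\phi_j=\Xi_j$, with $\phi_1=\phi_2=0$ at $X=2$ and $\phi_3=\phi_4=0$ at $X=3$. In the strip $2\le X\le3$ we need $\phi_i$ only on the support of $r_i$, and the integration involves only times $T\le1/4$. Set
\[
z_j^*=p_j\,(1+D_j/|p_j|^2)^{1/2}e^{\ii\phi_j}\quad(j=1,2),\qquad z_i^*=r_ie^{\ii\phi_i},
\]
where $p_j$ is evaluated as in Step 3 and $D_j/|p_j|^2$ is read as $0$ where $D_j=0$. Near $\Sigma$ set
\[
g_i=\ii\gamma_ie^{\ii\phi_i}\prod_{j=1,2}\big(z_j^*/|z_j^*|\big)^{c_{ij}},
\]
and set $g_i=0$ elsewhere. This solves \eqref{model}. At points where $\gamma_3=\gamma_4=0$ the system is just $L_jz_j=\ii\Xi_jz_j$, so zeros of $p_j$ cause no difficulty.

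The controls are obtained from $p$ by translations, by compositions with fixed smooth functions on fixed compact sets, and by integrations along characteristics. The chain rule gives the last two assertions. In \eqref{gtop}, the coefficient of $p^{(\ell)}$ involves only first derivatives of those fixed functions, so $A$ does not depend on $\ell$.
\end{proof}

\subsection{The leading profile}

We now realize the controls by free waves of low frequency. Let $\lambda>0$ be small, let $H\ge40/q$ be large, and set $\Gamma=\Gamma_0P/\lambda$. Call the two rectangles $[2,3]\times[y_i,y_i+\lambda]$ the \emph{wells}. Choose a smooth background $b(X,y)\ge40$ such that
\begin{itemize}
\item $b=H$ for $X\le3/2$, and $b=qH$ for $X\ge4$;
\item $b=40$ on the wells;
\item $b\ge qH$ outside the union of the wells and a set of area at most $\lambda^2$.
\end{itemize}
By \eqref{ftilde}, the non-linear interaction then takes place essentially in the wells.

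Fix $\chi_0\in C_c^\infty((3/2,4))$ with $0\le\chi_0\le1$ and $\chi_0=1$ on $[2,3]$. Put
\[
Y_i=\frac{y-y_i}{a_i^2},\qquad \Theta_j=\theta_j+\frac{\phi(X)}{k_j},\qquad \phi(X)=\Gamma\int_1^X\E[f'(b)]\,dX'.
\]
Given an input and its controls from Lemma \ref{lem:model}, let $V_0=b+v$, where
\begin{equation}\label{V0}
\begin{aligned}
v=2\re\Big\{&\sum_jz_j(T,X)e^{\ii\Theta_j}+\sum_i\chi_0(X)\,\eta(T-Y_i)\,e^{\ii\vartheta_i}\\
&+\sum_ig_i(T-Y_i/4,X)\,e^{\ii(2\vartheta_i+c_i\cdot\Theta)}\Big\}.
\end{aligned}
\end{equation}
The four terms in the last two sums are periodized in $y$, and we call them the \emph{packets}. As long as $|z_j|\le3$, we have $|v|\le32$ and $V_0\ge8$.

The background and the packets are of type 7, and $\mathcal L_0$ annihilates them. For the packets containing $g_i$ this follows from $\Omega_{c_i}=2a_i^3$, which gives $(2a_i)^3=3\Omega_{c_i}+2a_i^3$. The factor $e^{\ii\phi/k_j}$ absorbs the term $f'(b)v$. Therefore $\mathcal L_0V_0=3\Gamma\mathcal Kf(V_0)$ if $z$ solves
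\begin{equation}\label{lead}
L_jz_j=\ii\Gamma k_j\,\E\big[\tilde f(b,v)e^{-\ii\Theta_j}\big],\qquad z|_{X=1}=(p_1,p_2,0,0),
\end{equation}
with $z=0$ for $T\le-10$. The \emph{output} $p'=(p_1',p_2')$ is defined by
\[
p'_{i-2}(T)=q^{-1}e^{\ii\phi(R)/k_i}z_i(T/10,R).
\]

\begin{lemma}\label{lem:lead}
There are $\lambda$, $H$, an integer $J_0$ and numbers $M_\ell\ge\varsigma\|\zeta^{(\ell)}\|_\infty$, $\ell\ge1$, with the following property. Let $J\ge J_0$, and let $p$ be an input with $\|p^{(\ell)}\|_\infty\le M_\ell$ for $1\le\ell\le J$. Then \eqref{lead} has a smooth solution for $T\le0$, $1\le X\le\frac32R$, with $|z_j-z_j^*|\le1/4$. Its output satisfies
\begin{equation}\label{out}
\big||p_j'|-\zeta\big|\le\tfrac14,\qquad \|(p')^{(\ell)}\|_\infty\le M_\ell/\varsigma-1\quad(1\le\ell\le J).
\end{equation}
If in addition $p=O_J(1)$, then $V_0=O_J(1)$.
\end{lemma}

\begin{proof}
For each $\lambda$ choose $H$ so large that $\Gamma R(qH)^{\alpha-1}\le\lambda$. Until the last step, all constants are independent of $\lambda$. By \eqref{ftilde} and $\Gamma/P=\Gamma_0/\lambda$, the function $\Upsilon(X)=\Gamma\,\E[b^{\alpha-1}]$ satisfies $\int_1^{3R/2}\Upsilon\,dX\le C$. The right-hand side of \eqref{lead} is Lipschitz in $z$ on $\{|z_j|\le3\}$, with constant $C\Upsilon(X)$.

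Set $M_1=\varsigma(\|\zeta'\|_\infty+2)$. By \eqref{gtop}, $\|\pa_Tg\|_\infty\le C$. For $-10\le T\le0$, the packets with index $i$ lie in $|Y_i|\le50$. So only these packets meet the $i$-th well, and there $Y_i=O(\lambda)$. On the $i$-th well, $v$ thus equals $v_i+O(\lambda)$, with $\theta$ replaced by $\Theta$. Let $\mathcal F$ and $\mathcal F^*$ be the right-hand sides of \eqref{lead} and \eqref{model}. The wells, the set of area $\lambda^2$ and the rest of the domain each contribute $O(\lambda)$ to their difference:
\[
\int_1^{3R/2}\ \sup_{-10\le T\le0,\ |z_j|\le3}|\mathcal F-\mathcal F^*|\,dX\le C\lambda.
\]
We integrate along characteristics and apply Gronwall's inequality in $X$. For small $\lambda$ the solution exists, and
\begin{equation}\label{close}
\|z-z^*\|_\infty\le C\lambda.
\end{equation}

Apply $\pa_T^\ell$ to \eqref{lead}. The terms containing $\pa_T^\ell z$ or $\pa_T^\ell g$ have coefficients bounded by $C\Upsilon$, with $C$ independent of $\ell$. All other terms involve derivatives of lower order. By \eqref{gtop}, Gronwall's inequality and induction,
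\[
\|\pa_T^\ell z\|_\infty\le A_1\|p^{(\ell)}\|_\infty+C_\ell(M_1,\dots,M_{\ell-1}),
\]
with $A_1$ independent of $\ell$. The change of time scale in the output then gives
\begin{equation}\label{zoom}
\|(p')^{(\ell)}\|_\infty\le q^{-1}10^{-\ell}(A_1M_\ell+C_\ell).
\end{equation}
Choose $J_0\ge2$ with $q^{-1}10^{-J_0}A_1\le1/(2\varsigma)$. Define successively
\[
M_\ell=\begin{cases}\varsigma(\|\zeta^{(\ell)}\|_\infty+2),&\ell<J_0,\\
2\varsigma(q^{-1}C_\ell+\|\zeta^{(\ell)}\|_\infty+1),&\ell\ge J_0.\end{cases}
\]
Then \eqref{zoom} gives \eqref{out} for $J_0\le\ell\le J$.

By \eqref{close}, each $p_j'$ is within $C\lambda$ of $\zeta$ times a constant of modulus one. The derivative of order $J_0$ of this difference is bounded independently of $\lambda$. By interpolation on the half-line, the derivatives of lower order tend to zero with $\lambda$. We now fix $\lambda$ small, independently of $J$, and obtain the rest of \eqref{out}.

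The last assertion follows by differentiating \eqref{lead} in the same way. The $X$-derivatives are estimated from the equation.
\end{proof}

From now on $\Gamma$, $H$ and the $M_\ell$ are fixed. Constants may depend on $J$ unless we say otherwise.

\subsection{Correctors}

\begin{lemma}\label{lem:stage}
Let $J\ge J_0$, and let $p=O_J(1)$ be as in Lemma \ref{lem:lead}. For large $n$ there is a profile $V\ge1$ such that:
\begin{itemize}
\item[(i)] $V=V_0+O_J(\delta^2)$ and $\mathcal P(V)=O_J(\delta^{J+1}\nu)$;
\item[(ii)] $V$ and $V_0$ have the same modes of type 5 at $X=1$, and the same modes of type 7 at $T=-10$;
\item[(iii)] for $X\ge R$, $V$ depends only on $(T,X,\theta_3,\theta_4)$, and $V=qH$ if moreover $T\le-1$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{M} and \eqref{gain}, $\mathcal M(V_0)=O_J(\delta^3)$. Suppose that $V=V_0+O_J(\delta^2)$ and $\mathcal M(V)=O_J(\delta^a)$, with $a\ge3$. Use Lemma \ref{lem:lin}, with zero data, to solve
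\begin{equation}\label{newton}
\mathcal L_0\Delta-3\Gamma\mathcal K\big(f'(V_0)\Delta\big)=-\mathcal M(V).
\end{equation}
Then $\Delta=O_J(\delta^{a-1})$, and
\begin{align*}
\mathcal M(V+\Delta)={}&-3\Gamma\mathcal K\big[f(V+\Delta)-f(V)-f'(V_0)\Delta\big]\\
&+h\mathcal R_1\Delta+h\mathcal R_2\big[f(V+\Delta)-f(V)\big]=O_J(\delta^{a+1}).
\end{align*}
Since $\nu$ is a fixed power of $\delta$, finitely many steps give (i) and (ii). For (iii) we check that $V_0$ has two properties and that each step preserves them.

\emph{(a) No new wave appears before $T=-1$.} The two packets with index $i$ are supported in the strips
\[
-1\le T-Y_i\le\tfrac12\qquad\text{and}\qquad-\tfrac12\le T-Y_i/4\le\tfrac1{10}.
\]
In the first strip $Y_i\ge T-\frac12$, and in the second $Y_i\le4T+2$. Hence all four strips are disjoint for $-10\le T\le-1$.

The property is the following. For these times, every mode that occurs has phase $m_1\theta_1+m_2\theta_2+\ell\Psi$, where $\Psi$ is the phase $\vartheta_i$ or $2\vartheta_i+c_i\cdot\theta$ of one packet; and if $\ell\ne0$, its coefficient is supported in the strip of that packet.

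Because the strips are disjoint, this property is preserved by products and by composition with $f$ and $f'$. A mode with $\ell\ne0$ has $\mu\ne0$, so it is of type 1, 2, 6 or 7. On such modes $\mathcal M$ is local in $y$, and so is the division by $\mathcal L_0$ in types 1, 2 and 6. Type 7 occurs only when $m_1=m_2=0$ and $\ell=\pm1$. In that case we integrate from $T=-10$ along the motion of the strip itself, so the support is preserved again.

A function with this property has no mode $e^{\pm\ii\theta_3}$ or $e^{\pm\ii\theta_4}$. So the equations for these two coefficients, in \eqref{lead} and in \eqref{newton}, are solved by zero for $T\le-1$. By uniqueness the coefficients vanish there, and the property holds for $V_0$ and for every $\Delta$.

\emph{(b) The old waves stay behind.} In the region $X\ge4+4(T+10)_+$, the property is that the profile depends only on $(T,X,\theta_3,\theta_4)$. There are no packets in this region, and $b=qH$. Smooth functions of such a profile have no mode $e^{\pm\ii\theta_1}$ or $e^{\pm\ii\theta_2}$. The backward characteristics of $L_1$ and $L_2$ have speed at most $4$, so they stay in the region until $T=-10$. Hence these two coefficients vanish. All modes not of type 5 are computed at fixed $X$, using only times between $-10$ and $T$. So the property holds for $V_0$ and is preserved.

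Since $R\ge44$, (b) gives the first part of (iii). For $X\ge R$ and $T\le-1$, only the mean remains, by (a), (b) and the definition of a profile. There $V_0=qH$. If $V=qH$ on this set, the source in \eqref{newton} vanishes on it, and hence so does $\Delta$.
\end{proof}

\subsection{Joining the stages}

Fix $J\ge J_0$, and let $n_0$ be large. We define inputs $p^n$ and profiles $V_n$ for $n\ge n_0$. Start with $p^{n_0}=(\zeta,\zeta)$. Given $p^n$, let $V_n$ be the profile of Lemma \ref{lem:stage}.

For $n>n_0$, and in the variables of stage $n$, put
\[
W_n(T,X,\theta_1,\theta_2)=q^{-1}V_{n-1}(T/10,RX)\big|_{(\theta_3,\theta_4)\to(\theta_1,\theta_2)},\qquad1\le X\le\tfrac32.
\]
By Lemma \ref{lem:stage}(iii) this is well defined, and $W_n=H$ for $T\le-10$. As functions of $(x,t)$, $\epsilon_nW_n$ and $\epsilon_{n-1}V_{n-1}$ coincide. Let $\bar p$ be the pair of coefficients of $e^{\ii\theta_1}$ and $e^{\ii\theta_2}$ in $W_n$ at $X=1$, extended by zero to $T\le-10^n$. Define $p^n=\bar p_\delta$.

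By Lemma \ref{lem:stage}(i), $\bar p$ differs from the output of stage $n-1$ by $O_J(\delta^2)$. So \eqref{out} gives $\|\bar p^{(\ell)}\|_\infty\le M_\ell/\varsigma$ for $1\le\ell\le J$, if $n_0$ is large. Together with \eqref{out} and \eqref{moll}, this shows that $p^n$ is an input and that $\|(p^n)^{(\ell)}\|_\infty\le M_\ell$ for $1\le\ell\le J$. It also shows that $p^n=O_J(1)$, with constants that depend only on the $M_\ell$ and $\psi$. Thus the induction continues, and all the estimates are uniform in $n$. Moreover,
\begin{equation}\label{pdiff}
p^n-\bar p=O_0(\delta^J).
\end{equation}

We claim that
\begin{equation}\label{match}
\Delta:=V_n-W_n=O_0(\delta^J)\qquad\text{for }1\le X\le\tfrac32.
\end{equation}
Both profiles satisfy Lemma \ref{lem:stage}(i), up to fixed factors, and every size in the table is at least $\nu$. So $\mathcal M(V_n)$ and $\mathcal M(W_n)$ are $O_0(\delta^{J+1})$. With $G=\int_0^1f'(W_n+s\Delta)\,ds=O_0(1)$ we get
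\[
\mathcal L_0\Delta-3\Gamma\mathcal K(G\Delta)=-h\mathcal R_1\Delta-h\mathcal R_2(G\Delta)+O_0(\delta^{J+1}).
\]
The modes of type 7 of $\Delta$ vanish at $T=-10$, and its modes of type 5 at $X=1$ are given by \eqref{pdiff}. By \eqref{gain} and Lemma \ref{lem:lin}, the bound $\Delta=O_0(\delta^a)$ implies $\Delta=O_0(\delta^{\min(a+2,J)})$. Starting from $a=0$, we obtain \eqref{match}.

Let $\chi$ be smooth, equal to $1$ near $X=1$ and to $0$ near $[3/2,\infty)$. For $-1\le t\le0$ and $n>n_0$ define
\[
U(x,t)=\epsilon_n\big[V_n+\chi(X)(W_n-V_n)\big],\qquad R^n\le x\le R^{n+1},
\]
with the substitution \eqref{var}. These pieces join smoothly. Extend $U$ to $x\le R^{n_0+1}$ as any smooth positive function equal to $\Jx^{-1}$ for $x\le0$.

The operators $D_x$ and $D_t$ preserve the classes $O_0(\delta^a)$. On slow modes, $D_x$ gains a factor $\kappa$, and $N\kappa=Q^n$. Hence on $[R^n,R^{n+1}]$, for all $\ell$,
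\begin{equation}\label{Ubounds}
U\simeq q^n,\qquad|\pa_x^\ell U|\le C_\ell\,q^n\mathcal N^\ell,\qquad|\pa_x^\ell\Res(U)|\le C_\ell\,q^nN^{\ell+3}\delta^J,
\end{equation}
where
\[
\mathcal N=\begin{cases}\Lambda^n,&|t|\le10\delta,\\ Q^n,&|t|>10\delta.\end{cases}
\]
For $x<R^{n_0+1}$ we put $\mathcal N=1$.

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:1}]
We check the hypotheses of Lemmas \ref{lem:exact} and \ref{lem:flat}. By \eqref{Ubounds}, $U\simeq\Jx^{-m_0}$ for $x\ge0$, where
\[
m_0=\frac{\log(1/q)}{\log R}<\frac1{2\alpha}.
\]
Since $U^\alpha\simeq(10/\Lambda)^n$ and $\Lambda\ge10Q^{\sigma+1}$, the bounds \eqref{U2} hold with $B=(\sigma+1)\log_{10}\Lambda$.

For $|t|>10\delta$ the quantity $U^{\alpha-1}|\pa_xU|$ is bounded. For $|t|\le10\delta$ we use \eqref{order}, \eqref{V0} and $|z_j|\le3$ to get
\[
U^{\alpha-1}|\pa_xU|\le\frac{3\Gamma}{\delta}(36\Lambda+C\delta)\le\frac{1080\,\Gamma\Lambda}{|t|}+C.
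\]
Neither $B$ nor $C_*:=2160\,\Gamma\Lambda$ depends on $J$. Let $K$ be the corresponding integer in Lemma \ref{lem:exact}.

On $[R^n,R^{n+1}]$ we have $N\le x$ and $\delta\le Cx^{-1/\log_{10}R}$. By \eqref{Ubounds}, the estimates required in Lemma \ref{lem:flat} hold with $M=J/\log_{10}R-3$. We now fix $J$ so large that $M\ge3K+2\sigma+2$, and then we fix $n_0$. For small $|t|$, the function $\widetilde U$ of Lemma \ref{lem:flat} satisfies \eqref{U1}--\eqref{U3}. Lemma \ref{lem:exact} gives an exact solution $u$ on some interval $[-t_1,0)$, with
\begin{equation}\label{uU}
\|u(t)-U(t)\|_{H^\sigma}\le C|t|,\qquad|u-U|+|\pa_x(u-U)|\le C|t|\,U.
\end{equation}
After decreasing $t_1$, we have $u>0$.

\emph{Regularity.} On a compact subinterval of $[-t_1,0)$ we have $\mathcal N=Q^n$ for all but finitely many $n$. These stages contribute at most
\[
C\sum_n\big(q^2RQ^{2\sigma}\big)^n
\]
to $\|U(t)\|_{H^\sigma}^2$. The series converges, by \eqref{small} and $Q^\sigma\le\Lambda$. Thus $u\in L^\infty_{\rm loc}([-t_1,0);H^\sigma)$, and the equation gives $u\in C([-t_1,0);H^{\sigma-1})$. Since $\sigma$ can be taken arbitrarily large, the loss of one derivative is harmless.

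The quantities \eqref{cons} are conserved, so $u$ is bounded in $H^1$. By \eqref{uU} and the smoothness of $U$ up to $t=0$, $u$ is bounded in $H^\sigma((-\infty,x_0))$ for each $x_0$.

\emph{Blow-up.} Let $10^{-n-1}\le|t|\le10^{-n}$ with $n$ large, so that $T\in[-1,0]$. For $1\le X\le3/2$ we have $|z_1^*|=|p_1^n(T-X+1)|\ge1/2$, and hence $|z_1|\ge1/4$. There are no packets in this range, and $b=H$. By Lemma \ref{lem:stage}(i), \eqref{match} and \eqref{uU},
\[
u\simeq\epsilon,\qquad\pa_xu=\epsilon N\Big(2\re\sum_j\ii k_jz_je^{\ii\Theta_j}+o(1)\Big).
\]
Fix a non-zero real $\chi_1\in C_c^\infty((1,3/2))$. The $z_j$ are uniformly Lipschitz in $X$ and the $k_j$ are distinct, so the cross terms are negligible after integration by parts. We obtain
\begin{equation}\label{lower}
\|\pa_x(\chi_1(X)u)\|_{L^2}\ge c\,\epsilon NR^{n/2},\qquad\|\chi_1(X)u\|_{L^2}\le C\epsilon R^{n/2}.
\end{equation}
Multiplication by $\chi_1(x/R^n)$ is bounded on $H^s$ uniformly in $n$. Interpolating $H^1$ between $L^2$ and $H^s$, we get for $s>1$
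\[
\|u(t)\|_{H^s}\ge c\,\epsilon N^sR^{n/2}=c'\,\Lambda^{n(s-s_\alpha)}\,10^{n(1/\alpha-1/2)}.
\]
For $s=s_\alpha$ this is \eqref{blow}. Also \eqref{lower} gives $\|\pa_x(u^\alpha)\|_\infty\ge c\,\epsilon^\alpha N\ge c'/|t|$. The upper bound in \eqref{rate} follows from \eqref{U1} and \eqref{uU}.

Finally, we undo the change of variables of Section 2 and translate in time. If $u$ solves \eqref{gk}, so does $\tau^{2/\alpha}u(\tau x,\tau^3t)$. For $\tau\le1$ the $H^\sigma$ norm of its datum is at most $\tau^{2/\alpha-1/2}\|u_0\|_{H^\sigma}$. Taking $\tau$ small completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
We use the original variables. Let $w=v-u$ and $F'=f$. On compact subintervals of $[0,T^*)$, both $w$ and $f(v)-f(u)$ are bounded in $H^1$. Mollifying in $x$ therefore justifies
\[
\frac12\frac{d}{dt}\|w\|_2^2=\int\big(f(u+w)-f(u)\big)\pa_xw\,dx.
\]
The integral of $\pa_x[F(u+w)-F(u)-f(u)w]$ vanishes. So the right-hand side equals
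\[
-\int\big(f(u+w)-f(u)-f'(u)w\big)\pa_xu\,dx.
\]
For $u>0$ and every real $w$ we have
\[
|f(u+w)-f(u)-f'(u)w|\le Cu^{\alpha-1}w^2.
\]
Indeed, by homogeneity we may take $u=1$. The left-hand side is then $O(w^2)$ near $w=0$ and $O(|w|^{1+\alpha})$ at infinity. By \eqref{rate},
\[
\frac{d}{dt}\|w\|_2^2\le\frac{C}{T^*-t}\|w\|_2^2.
\]
Since $w(0)=0$, we conclude that $w=0$ on $[0,T^*)$. The last assertion follows from \eqref{blow}.
\end{proof}

\end{document}
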